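\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calS}{\mathcal S}
\newcommand{\calE}{\mathcal E}
\newcommand{\PF}[2]{C_{\mathrm{PF},#1,#2}}
\newcommand{\BA}[2]{C_{\mathrm{BA},#1,#2}}
\newcommand{\RP}[2]{C_{\mathrm{reg},#1,#2}}
\newcommand{\contract}{\mathbin{\lrcorner}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divergence}{div}

\title{On the optimal Poincar\'e--Friedrichs constants of star domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension and every form degree, the supremum of the Poincar\'e--Friedrichs constant over all star-shaped domains between two concentric balls. It is given by a Bessel equation and is approached by balls with conical slits. In particular, the curl constant of a star-shaped domain $\Omega\subseteq\R^3$ is at most $2\diam(\Omega)/\pi$, regardless of the eccentricity, and this is optimal. We also find the exact order in which the eccentricity enters the estimates for potentials with $H^1$ coefficients, with and without boundary conditions. For example, the smallest possible inf-sup constant of the divergence on an $n$-dimensional star domain of eccentricity $\kappa$ has order $\kappa^{-n/2}$.
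\end{abstract}

\maketitle

\section{Introduction}

Stability estimates in vector calculus and exterior calculus depend on how small a potential can be chosen. The \emph{Poincar\'e--Friedrichs constant} $\PF{\Omega}{k}$ of a domain $\Omega\subseteq\R^n$ is the least number such that for each $u\in H\Lambda^k(\Omega)$ one can find $w\in H\Lambda^k(\Omega)$ with
\begin{equation*}
 dw=du,\qquad \|w\|\le \PF{\Omega}{k}\|du\|.
\end{equation*}
On a bounded Lipschitz domain, $\PF{\Omega}{k}^{-2}$ is the first eigenvalue of the Hodge--Laplace operator on coexact $k$-forms with absolute boundary conditions. For $n=3$ and $k=0,1,2$, these are the first positive Neumann, Maxwell, and Dirichlet eigenvalues.

On convex domains, the Payne--Weinberger bound $\diam(\Omega)/\pi$ for $k=0$~\cite{PW} extends to all degrees, since the constants are nonincreasing in $k$~\cite{GS,Licht}. Savo~\cite{Savo} determined their size up to dimensional factors. Many domains of interest, such as the vertex patches of a finite element mesh, are only star-shaped. Suppose that $B_r\subseteq\Omega\subseteq B_R$ and that $\Omega$ is star-shaped with respect to $B_\rho$, and call $\kappa=R/\rho$ the \emph{eccentricity}. Estimates for functions on such domains go back to Bramble and Payne~\cite{BP}. For forms, Guzm\'an and Salgado~\cite{GuS} estimated regularized Poincar\'e operators. Licht~\cite{Licht} transformed $\Omega$ onto a ball and obtained fully explicit bounds of order $R\,(R/r)^{|k-n/2|}\kappa^2$, and of order $R\kappa^2$ for the curl in $\R^3$. To our knowledge, the optimal constants have not been found in any degree $k\le n-2$.

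Our first main result, Theorem~\ref{thm:main}, identifies them. Given $r$ and $R$, we show that the supremum of $\PF{\Omega}{k}$ is exactly $\Lambda^{-1/2}$, where $\Lambda$ is the first eigenvalue of an explicit ordinary differential operator. The upper bound needs only star-shapedness with respect to the origin, so neither $\rho$ nor boundary regularity is involved. For $0\le k\le n-2$, it implies
\begin{equation}\label{eq:three}
 \PF{\Omega}{k}\le
 \begin{cases}
  R/j_{k-n/2} & \text{if } k+1>n/2,\\[0.5ex]
  R\sqrt{\tfrac12+\tfrac12\log(R/r)} & \text{if } k+1=n/2,\\[0.5ex]
  R\,(R/r)^{n/2-k-1} & \text{if } k+1<n/2,
 \end{cases}
\end{equation}
where $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. The first bound has the optimal constant, and the others have the optimal order. A change of behavior at the middle degree is familiar from Cheeger's $L^2$ Poincar\'e lemma on cones~\cite{Cheeger}, and a bound $C(n,k)R$ in the first case also follows from~\cite{GuS}.

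The proof splits the radial component of $du$ by the Hodge decomposition on spheres. The closed part has a potential on the whole outer ball, and the coexact part can be integrated along rays. Outside of $B_r$, we discard the tangential component of $du$ altogether. This costs nothing in the worst case, because conical slits allow that component to vanish.

Our second main result, Theorem~\ref{thm:regular}, concerns potentials with $H^1$ coefficients. The best-known instance is the Babu\v{s}ka--Aziz constant of the divergence, which is the reciprocal of the inf-sup constant of the Stokes problem. Dur\'an~\cite{Duran} proved an estimate that, in terms of large $\kappa$, has order
\[
 \kappa^{1+\frac{n(n-2)}{2(n-1)}}(\log\kappa)^{\frac{n}{2(n-1)}},
\]
and his method was extended to forms in~\cite{GuS}. In the plane, Costabel and Dauge~\cite{CD} obtained the optimal order $\kappa$. See also~\cite{Payne} for three dimensions and~\cite{KO} for related sharp Korn inequalities. We prove that the optimal order is $\kappa^{n/2}$ in every dimension. In particular, no power independent of $n$ is possible; compare the question raised in~\cite[Section~3]{GGS}. We find the optimal order in all other degrees as well.

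Two limitations should be stated. When $\rho$ is prescribed instead of $r$, we determine the suprema only up to factors depending on $n$. We also do not improve the diameter estimate for convex domains.

Section~\ref{sec:domains} constructs the nearly extremal domains, and Section~\ref{sec:analysis} collects the analytical tools. The two main results are proven in Sections~\ref{sec:pf} and~\ref{sec:regular}. Section~\ref{sec:vector} restates them for the gradient, curl, and divergence.

\subsection{Notation}
Throughout, $n\ge2$. We write $B_r$ for the open ball of radius $r$ around the origin and $\Sph$ for the unit sphere of $\R^n$. Pointwise Euclidean norms are denoted by $|\cdot|$, norms in $L^2(\Sph)$ by $\|\cdot\|_\Sph$, and $L^2$ norms over the domain of definition by $\|\cdot\|$. The space $H\Lambda^k(\Omega)$ consists of the $u\in L^2\Lambda^k(\Omega)$ with $du\in L^2\Lambda^{k+1}(\Omega)$, and $\delta$ is the formal adjoint of $d$. The symbols $\lesssim$ and $\asymp$ hide positive factors that depend only on $n$.

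Unless stated otherwise, $0\le k\le n-2$, and we abbreviate
\[
 m=n-2k,\qquad \nu=k+1-\tfrac n2=1-\tfrac m2,\qquad \gamma=(k+1)(n-k-1).
\]
The degree $k=n-1$ is classical: every $\Omega\subseteq B_R$ satisfies $\PF{\Omega}{n-1}\le R/j_{n/2-1}$, with equality for the ball, by the domain monotonicity of Dirichlet eigenvalues.

\section{Star domains and model domains}\label{sec:domains}

\subsection{Star domains}
Let $\calS(r,R)$ be the class of open sets $\Omega$ with $B_r\subseteq\Omega\subseteq B_R$ that are star-shaped with respect to the origin. Let $\calS^\ast(\rho,R)\subseteq\calS(\rho,R)$ consist of those that are star-shaped with respect to every point of $B_\rho$. A member of some $\calS^\ast(\rho,R)$ with $\rho>0$ is called a \emph{star domain}. Star domains are Lipschitz domains; see, e.g.,~\cite{Licht}.

\begin{lemma}\label{lem:sublevel}
Let $\phi:\R^n\to\R$ be positively homogeneous with Lipschitz constant $L>0$, and let $b>0$. Then $\{\phi<b\}$ is star-shaped with respect to $B_{b/L}$.
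\end{lemma}
\begin{proof}
If $\phi(x)<b$, $|p|<b/L$, and $0\le t\le1$, then $\phi(tx+(1-t)p)\le t\phi(x)+(1-t)L|p|<b$.
\end{proof}

\subsection{Model domains}
We use the coordinates
\[
 x=(y,z)\in\R^{k+1}\times\R^{n-k-1},\qquad t=|x|,\qquad h=|y|/|x|.
\]
A set or a function is called \emph{invariant} if it is unchanged by all orthogonal transformations of $y$.

Let $r<R$ and $N\in\mathbb N$. The \emph{slit ball} is
\[
 \Omega_N=B_r\cup\{\,x\ne0 : |x|<s_N(h)\,\}.
\]
Here $s_N:[0,1]\to[r,R]$ is smooth, equals $r$ near each of the points $0,\frac1N,\dots,1$, and equals $R$ on a set so large that $B_R\setminus\Omega_N$ has measure at most $1/N$. Thus $\Omega_N\in\calS(r,R)$ has smooth boundary. It is a star domain by Lemma~\ref{lem:sublevel}, applied to $|x|/s_N(h)$.

For $\kappa\ge100$, we define the \emph{neck domain} and the \emph{coaxial domain}
\[
 \Omega'=\{\,x\in B_\kappa : |z|<|y|+2\,\},\qquad
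 \Omega''=\{\,x\in B_\kappa : |y|<8,\ 8|z|/\kappa<|y|+2\,\}.
\]
Both belong to $\calS^\ast(1,\kappa)$ by Lemma~\ref{lem:sublevel}. All three model domains are invariant.

\section{Analysis in polar coordinates}\label{sec:analysis}

\subsection{Differential forms on spheres}
We identify $\R^n\setminus\{0\}$ with $(0,\infty)\times\Sph$. A $k$-form is then written $u=U+dt\wedge V$, where $U(t)$ and $V(t)$ are forms on the sphere of degrees $k$ and $k-1$. With $d_\Sph$ denoting the exterior derivative of the sphere,
\begin{equation}\label{eq:polar}
 du=d_\Sph U+dt\wedge F,\qquad F=\partial_tU-d_\Sph V.
\end{equation}
If $u$ is defined on all of $B_R$, then
\begin{equation}\label{eq:norms}
 \|u\|^2=\int_0^R\|U\|_\Sph^2\,t^{m-1}+\|V\|_\Sph^2\,t^{m+1}\,dt,\qquad
 \|du\|^2=\int_0^R\|F\|_\Sph^2\,t^{m-1}+\|d_\Sph U\|_\Sph^2\,t^{m-3}\,dt.
\end{equation}
On a subdomain, the same formulas hold with the integrands restricted to it.

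For $0\le\ell\le n-2$, the first eigenvalue of the Hodge--Laplace operator on coexact $\ell$-forms of $\Sph$ is $(\ell+1)(n-\ell-1)$; see~\cite{IT}. Let $\Pi$ be the orthogonal projection of $L^2\Lambda^k(\Sph)$ onto the closed forms. The case $\ell=k$ gives
\begin{equation}\label{eq:sphere}
 \gamma\|(1-\Pi)U\|_\Sph^2\le\|d_\Sph U\|_\Sph^2,\qquad U\in H\Lambda^k(\Sph).
\end{equation}
If $k\ge1$, closed $k$-forms on $\Sph$ are exact. The case $\ell=k-1$ then provides an orthonormal basis $(e_i)$ of the range of $\Pi$ and orthonormal $(k-1)$-forms $(\zeta_i)$ with
\begin{equation}\label{eq:basis}
 d_\Sph\zeta_i=\sqrt{\gamma_i}\,e_i,\qquad \gamma_i\ge k(n-k).
\end{equation}
If $k=0$, the basis consists of one constant function $e_1$, and~\eqref{eq:basis} holds with $\zeta_1=0$ and $\gamma_1=0$.

\subsection{A radial eigenvalue problem}
Let $0<r\le R$. For locally absolutely continuous $a:(0,R]\to\R$, set
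\[
 \calE(a)=\int_0^Ra'^2\,t^{m-1}\,dt+\gamma\int_0^ra^2\,t^{m-3}\,dt,
 \qquad
 \Lambda=\Lambda_k(r,R)=\inf_{0<\calE(a)<\infty}\frac{\calE(a)}{\int_0^Ra^2\,t^{m-1}\,dt}.
\]
The second term of $\calE$ extends only up to $r$. Because of that term, cutting off at scale $\epsilon\to0$ shows that functions vanishing near $0$ are dense in the energy norm. Moreover, $\int_0^\epsilon a^2t^{m-1}dt\le\epsilon^2\calE(a)/\gamma$ for $\epsilon\le r$, so the energy space embeds compactly into $L^2(t^{m-1}dt)$. Hence the infimum is positive and attained. It is the least $\mu^2>0$ for which
\[
 a''+\frac{m-1}{t}a'+\Big(\mu^2-\frac{\gamma}{t^2}\mathbf 1_{t<r}\Big)a=0,\qquad a'(R)=0,
\]
has a nonzero $C^1$ solution of finite energy.

Since $\nu^2+\gamma=n^2/4$, such a solution is a multiple of $t^\nu J_{n/2}(\mu t)$ on $(0,r]$. If $r<R$, it is a multiple of $t^\nu Z(\mu t)$ on $[r,R]$, where $Z=Y_{\nu-1}(\mu R)J_\nu-J_{\nu-1}(\mu R)Y_\nu$. Therefore $\sqrt\Lambda$ is the least positive root $\mu$ of
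\begin{equation}\label{eq:bessel}
 J_{n/2}'(\mu r)\,Z(\mu r)=J_{n/2}(\mu r)\,Z'(\mu r).
\end{equation}
For $r=R$, this equation reduces to $a'(R)=0$.

\begin{lemma}\label{lem:radial}
The number $\Lambda^{-1/2}$ is at most the right-hand side of~\eqref{eq:three}. If $\nu>0$, then $\Lambda^{-1/2}\to R/j_{\nu-1}$ as $r\to0$.
\end{lemma}
\begin{proof}
It suffices to test with functions $a$ that vanish near $0$.

Let $\nu>0$, $\mu=j_{\nu-1}/R$, and $\varphi(t)=t^\nu J_\nu(\mu t)$. Then $\varphi'=\mu t^\nu J_{\nu-1}(\mu t)$ is positive on $(0,R)$ and vanishes at $R$, and $(t^{m-1}\varphi')'=-\mu^2t^{m-1}\varphi$. Integration by parts gives
\[
 \int_0^R(a'^2-\mu^2a^2)\,t^{m-1}dt=\int_0^R\big((a/\varphi)'\big)^2\varphi^2\,t^{m-1}dt\ge0.
\]
Thus $\Lambda\ge\mu^2$. Since $\varphi=O(t^{2\nu})$, we have $\calE(\varphi)=\mu^2\int_0^R\varphi^2t^{m-1}dt+O(r^{2\nu})$, which proves the limit.

Let $\nu\le0$. Expanding $\int_0^t(a'-(k+1)a/\tau)^2\tau^{m-1}d\tau\ge0$ and using $(k+1)(k+m-1)=\gamma$ yields
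\[
 (k+1)\,t^{m-2}a(t)^2\le\int_0^ta'^2\tau^{m-1}+\gamma a^2\tau^{m-3}\,d\tau .
\]
We use this up to $t=r$ and the Cauchy--Schwarz inequality beyond $r$. It follows that
\[
 a(t)^2\le\calE(a)\,G(t),\qquad G(t)=\frac{\min(t,r)^{2-m}}{k+1}+\int_r^{\max(t,r)}\tau^{1-m}d\tau,
\]
and so $\Lambda^{-1}\le\int_0^RG\,t^{m-1}dt$. If $m=2$, then $G\le1+\log(R/r)$, which gives the second bound. If $m\ge3$, then $G\le2r^{2-m}$ on $[r,R]$, and the integral is at most $\frac12r^2+\frac23(R^mr^{2-m}-r^2)\le R^mr^{2-m}$.
\end{proof}

The same number $\Lambda$ controls a second one-dimensional problem, which will account for the closed forms on the sphere.

\begin{lemma}\label{lem:dual}
Let $\lambda\ge k(n-k)$ and $c\in L^2((0,R),t^{m-1}dt)$. There exist functions $\alpha,\beta$ such that $\alpha'-\sqrt\lambda\,\beta=c$ in the sense of distributions on $(0,R)$ and
\[
 \int_0^R\alpha^2t^{m-1}+\beta^2t^{m+1}\,dt\le\Lambda^{-1}\int_0^Rc^2t^{m-1}dt.
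\]
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty(0,R)$ and write $\psi=t^{m-1}a$. Integrating by parts and using $k(n-k)+m-1=\gamma$, we get
\[
 \int_0^R\psi'^2t^{1-m}+\lambda\psi^2t^{-1-m}dt
 =\int_0^Ra'^2t^{m-1}+(\lambda+m-1)a^2t^{m-3}dt
 \ge\calE(a)\ge\Lambda\int_0^R\psi^2t^{1-m}dt.
\]
Hence $(\psi',\sqrt\lambda\,\psi)\mapsto-\int_0^Rc\psi\,dt$ is a linear functional on a subspace of $L^2(t^{1-m}dt)\times L^2(t^{-1-m}dt)$, and its squared norm is at most $\Lambda^{-1}\int_0^Rc^2t^{m-1}dt$. By the Riesz representation theorem, it equals $\int_0^R\alpha\psi'+\sqrt\lambda\,\beta\psi\,dt$ for a pair $(\alpha,\beta)$ with the stated bound.
\end{proof}

\subsection{The angular form}
All our lower bounds use the $k$-form
\[
 \vartheta=|y|^{-k-1}\,y\contract(dy^1\wedge\dots\wedge dy^{k+1}),\qquad y\ne0 .
\]
It is the pullback of the volume form of the unit $k$-sphere under $x\mapsto y/|y|$; for $k=0$ it is the sign of $y$. Thus $d\vartheta=0$ and $|\vartheta|=|y|^{-k}$. In polar coordinates, $\vartheta$ is independent of $t$ and has no $dt$ component.

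\begin{lemma}\label{lem:angular}
Let $\Omega\in\calS(r,R)$ be invariant, and let $q=g\vartheta\in L^2\Lambda^k(\Omega)$ with an invariant function $g$.
\begin{enumerate}
 \item[(i)] The form $q$ is orthogonal to all closed forms in $L^2\Lambda^k(\Omega)$. In particular, $\|q\|\le\PF{\Omega}{k}\|dq\|$ if $q\in H\Lambda^k(\Omega)$.
 \item[(ii)] If $k\ge1$ and $w\in H^1\Lambda^k(\Omega)$ satisfies $dw=dq$, then $\big\||y|^{-1}q\big\|\lesssim\|\nabla w\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Omega\setminus\{y=0\}$ is a union of $k$-spheres $\Sigma=\{|y|=\sigma\}\times\{z\}$. For $v\in L^2\Lambda^k(\Omega)$,
\begin{equation}\label{eq:orbits}
 \int_\Omega\langle g\vartheta,v\rangle\,dx=\iint g(\sigma,z)\,\sigma^{-k}\Big(\int_\Sigma v\Big)\,d\sigma\,dz.
\end{equation}
For (i), we may assume by density that $g$ is bounded with compact support in $\Omega\setminus\{y=0\}$. The segments from the origin to that support form a compact subset of $\Omega$. After mollification, we may assume that the closed form $v$ is smooth near this subset. Then $\int_\Sigma v=0$ by Stokes' theorem on the cone over $\Sigma$, and (i) follows.

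For (ii), note that $w-q$ is closed. Applying (i) and~\eqref{eq:orbits} with arbitrary invariant functions shows that $\int_\Sigma w=\int_\Sigma q$ for almost every $\Sigma$. Constant forms integrate to zero over $\Sigma$, so we may subtract the componentwise mean $\bar w$ of $w$ over $\Sigma$. Since $q$ is a constant multiple of the volume form of $\Sigma$, the Cauchy--Schwarz and Poincar\'e inequalities on this connected sphere give
\[
 \|q\|_{L^2(\Sigma)}\le\|w-\bar w\|_{L^2(\Sigma)}\lesssim\sigma\|\nabla w\|_{L^2(\Sigma)}.
\]
Divide by $\sigma$, square, and integrate over $\sigma$ and $z$.
\end{proof}

\section{Optimal Poincar\'e--Friedrichs constants}\label{sec:pf}

We now prove the first main result.

\begin{theorem}\label{thm:main}
Let $0\le k\le n-2$ and $0<r\le R$. Then
\[
 \sup_{\Omega\in\calS(r,R)}\PF{\Omega}{k}=\Lambda_k(r,R)^{-1/2},
\]
which is the reciprocal of the least positive root of~\eqref{eq:bessel}. The supremum does not change if it is restricted to star domains with smooth boundary.
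\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $\Omega\in\calS(r,R)$ and $u\in H\Lambda^k(\Omega)$. We must bound the distance of $u$ from the closed forms. By the Meyers--Serrin argument, forms that are smooth in the open set $\Omega$ are dense in $H\Lambda^k(\Omega)$, so we assume that $u$ is such a form. Define $U,V,F$ as in~\eqref{eq:polar}, and extend $F$ by zero to $(0,R)\times\Sph$. By~\eqref{eq:norms},
\begin{equation}\label{eq:budget}
 \int_0^R\big(\|(1-\Pi)F\|_\Sph^2+\|\Pi F\|_\Sph^2\big)t^{m-1}dt+\int_0^r\|d_\Sph U\|_\Sph^2\,t^{m-3}dt\le\|du\|^2.
\end{equation}
We construct two $k$-forms $w_1$ and $w_2$ on all of $B_R$.

For $t<r$, the forms $U(t)$ and $V(t)$ are defined on the whole sphere, and we put $A(t)=(1-\Pi)U(t)$. Since $d_\Sph V$ is closed,
\[
 \partial_tA=(1-\Pi)F .
\]
We use this equation to continue $A$ to a locally absolutely continuous map $(0,R]\to L^2\Lambda^k(\Sph)$ with $\Pi A=0$. Let $w_1$ be the $k$-form $A$, without a $dt$ component. The definition of $\Lambda$, applied to $t\mapsto\|A(t)\|_\Sph$, together with~\eqref{eq:sphere} gives
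\begin{equation}\label{eq:w1}
 \Lambda\|w_1\|^2\le\int_0^R\|(1-\Pi)F\|_\Sph^2\,t^{m-1}dt+\int_0^r\|d_\Sph U\|_\Sph^2\,t^{m-3}dt.
\end{equation}
On $\Omega\setminus\{0\}$ we have, in the sense of distributions,
\[
 \partial_t\,d_\Sph A=d_\Sph(1-\Pi)F=d_\Sph F=\partial_t\,d_\Sph U.
\]
Furthermore, $d_\Sph A=d_\Sph U$ for $t<r$. Every ray from the origin meets $\Omega$ in an interval that starts at the origin, so $d_\Sph A=d_\Sph U$ throughout $\Omega\setminus\{0\}$. Consequently,
\begin{equation}\label{eq:dw1}
 dw_1=du-dt\wedge\Pi F\qquad\text{on }\Omega\setminus\{0\}.
\end{equation}

Next, expand $\Pi F=\sum_ic_i(t)e_i$. Let $\alpha_i,\beta_i$ be given by Lemma~\ref{lem:dual} with $\lambda=\gamma_i$ and $c=c_i$, and put
\[
 w_2=\sum_i\big(\alpha_ie_i+\beta_i\,dt\wedge\zeta_i\big).
\]
The series is orthogonal in $L^2\Lambda^k(B_R)$. By~\eqref{eq:norms} and~\eqref{eq:basis}, it converges, and
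\begin{equation}\label{eq:w2}
 \Lambda\|w_2\|^2\le\int_0^R\|\Pi F\|_\Sph^2\,t^{m-1}dt,\qquad dw_2=dt\wedge\Pi F\quad\text{on }B_R\setminus\{0\}.
\end{equation}

Let $w$ be the restriction of $w_1+w_2$ to $\Omega$. Since $\Pi A=0$, the forms $w_1$ and $w_2$ are orthogonal over $B_R$. Thus~\eqref{eq:budget}, \eqref{eq:w1}, and~\eqref{eq:w2} imply $\Lambda\|w\|^2\le\|du\|^2$. By~\eqref{eq:dw1} and~\eqref{eq:w2}, the square-integrable form $w-u$ is closed on $\Omega\setminus\{0\}$. As $n\ge2$, there are smooth functions $0\le\chi_i\le1$ that vanish near the origin, with $\chi_i\to1$ almost everywhere and $\|\nabla\chi_i\|\to0$. Multiplying test forms by $\chi_i$ shows that $w-u$ is closed on $\Omega$. Hence $\PF{\Omega}{k}\le\Lambda^{-1/2}$.

\emph{Lower bound.}
Let $a$ be a minimizer for $\Lambda$, and let $e=h^{k+1}\vartheta$. This is a smooth form on $\Sph$, with $|e|^2=h^2$ and $|d_\Sph e|^2=(k+1)^2(1-h^2)$. The mean of $h^2$ over $\Sph$ is $(k+1)/n$, so
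\[
 \|d_\Sph e\|_\Sph^2=\gamma\|e\|_\Sph^2.
\]
On $B_r$, the form $a(t)e$ is a multiple of $t^{-n/2}J_{n/2}(\sqrt\Lambda\,t)\,y\contract(dy^1\wedge\dots\wedge dy^{k+1})$ and hence is smooth. If $r=R$, the claim follows from Lemma~\ref{lem:angular}(i) with $q=ae$.

Let $r<R$ and $0<\epsilon<R-r$. Let $\chi(t)$ equal $1$ for $t\le r$, vanish for $t\ge r+\epsilon$, and interpolate linearly. We approximate $e$ by the piecewise closed form
\[
 e_N=\big(\lfloor Nh\rfloor/N\big)^{k+1}\vartheta .
\]
It vanishes for $h<1/N$, and $|e_N-e|\le(k+1)/N$ on $\Sph$ by the mean value theorem. On the slit ball $\Omega_N$, define
\[
 q_N=a\big(\chi e+(1-\chi)e_N\big).
\]
The cones across which $e_N$ jumps meet $\Omega_N$ only within $B_r$, where $\chi=1$. Hence $q_N$ is locally Lipschitz on $\Omega_N$, and
\[
 dq_N=a\chi\,d_\Sph e+dt\wedge\Big(a'e+\big((1-\chi)a\big)'(e_N-e)\Big).
\]
As $N\to\infty$, the domains $\Omega_N$ fill $B_R$ in measure, and we obtain
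\[
 \|q_N\|^2\to\|e\|_\Sph^2\int_0^Ra^2t^{m-1}dt,\qquad
 \|dq_N\|^2\to\|e\|_\Sph^2\int_0^Ra'^2t^{m-1}+\gamma\chi^2a^2t^{m-3}\,dt.
\]
The last integral tends to $\calE(a)$ as $\epsilon\to0$. By Lemma~\ref{lem:angular}(i), $\liminf_{N\to\infty}\PF{\Omega_N}{k}\ge\Lambda^{-1/2}$.
\end{proof}

Together with Lemma~\ref{lem:radial}, this proves~\eqref{eq:three} for all $\Omega\in\calS(r,R)$. Above the middle degree, we obtain a sharp diameter estimate that needs no convexity.

\begin{theorem}\label{thm:diameter}
Let $n/2-1<k\le n-2$. Every bounded open set $\Omega\subseteq\R^n$ that is star-shaped with respect to one of its points satisfies
\[
 \PF{\Omega}{k}\le\frac{\diam(\Omega)}{j_{k-n/2}}.
\]
The constant is optimal, even among star domains with smooth boundary.
\end{theorem}
\begin{proof}
The estimate is~\eqref{eq:three} with $R=\diam(\Omega)$.

For the optimality, take $R=1$. By Lemma~\ref{lem:radial} and density, there is a function $a$ vanishing near $0$ for which $\int_0^1a'^2t^{m-1}dt\big/\int_0^1a^2t^{m-1}dt$ is arbitrarily close to $j_{\nu-1}^2$. Let $\epsilon>0$ be so small that $a=0$ on $(0,2\epsilon]$. Near a point of $\Sph\cap\{y=0\}$, choose a nonempty invariant open set $W\subseteq\Sph$ of diameter less than one whose closure avoids $\{y=0\}$. Let $s:\Sph\to[\epsilon,1]$ be smooth and invariant, with $s=\epsilon$ outside of $W$. The star domain $\{|x|<s(x/|x|)\}\cup\{0\}$ has diameter at most $1+\epsilon$. On it, $q=a(t)\vartheta$ satisfies $dq=a'\,dt\wedge\vartheta$. If $s$ increases to $1$ on $W$, then $\|dq\|^2/\|q\|^2$ tends to the above quotient. Now apply Lemma~\ref{lem:angular}(i).
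\end{proof}

The slit balls are star-shaped only with respect to very small balls. Nevertheless, \eqref{eq:three} with $r=\rho$ has the correct order when the eccentricity is prescribed.

\begin{theorem}\label{thm:eccentricity}
Let $0\le k\le n-2$ and $\kappa=R/\rho\ge1$. Then
\[
 \sup_{\Omega\in\calS^\ast(\rho,R)}\PF{\Omega}{k}\asymp
 \begin{cases}
  R&\text{if }k+1>n/2,\\
  R\sqrt{1+\log\kappa}&\text{if }k+1=n/2,\\
  R\,\kappa^{n/2-k-1}&\text{if }k+1<n/2.
 \end{cases}
\]
\end{theorem}
\begin{proof}
Only the lower bounds remain, and we scale to $\rho=1$. The ball $B_R$ settles the first case and all cases with $\kappa<100$. Otherwise, we use the neck domain. It contains $B_\kappa\cap\{|z|<|y|\}$, and its points with $|x|\ge4$ satisfy $|y|\ge|x|/4$. If $a$ is Lipschitz and vanishes on $[0,4]$, then $q=a(t)\vartheta$ therefore satisfies, over $\Omega'$,
\begin{equation}\label{eq:neck}
 \|q\|^2\asymp\int_4^\kappa a^2t^{m-1}dt,\qquad \|dq\|^2\asymp\int_4^\kappa a'^2t^{m-1}dt.
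\end{equation}
For $t\ge4$, choose $a=\log(t/4)$ if $m=2$, and $a=\min(t-4,1)$ if $m\ge3$. Then $\|q\|^2/\|dq\|^2$ has order $\kappa^2\log\kappa$ or $\kappa^m$, respectively, and Lemma~\ref{lem:angular}(i) applies.
\end{proof}

\section{Regular potentials}\label{sec:regular}

We turn to potentials whose full gradient is controlled. Let $\Omega$ be a star domain. The \emph{Babu\v{s}ka--Aziz constant} $\BA{\Omega}{k}$ is the least number such that every $q\in L^2\Lambda^k(\Omega)$ orthogonal to the closed forms can be written as
\[
 q=\delta v,\qquad v\in H_0^1\Lambda^{k+1}(\Omega),\qquad\|\nabla v\|\le\BA{\Omega}{k}\|q\|.
\]
Here all coefficients of $v$ vanish on the boundary. The case $k=0$ is the divergence equation. Similarly, $\RP{\Omega}{k}$ is the least number such that every closed $f\in L^2\Lambda^{k+1}(\Omega)$ can be written as
\[
 f=dw,\qquad w\in H^1\Lambda^k(\Omega),\qquad\|\nabla w\|\le\RP{\Omega}{k}\|f\|.
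\]
Both constants are invariant under scaling.

We begin with an estimate for the scalar operators
\[
 T^\phi_\ell g(x)=\int_0^1t^\ell\int_{B_1}\phi(p)\,g\big(tx+(1-t)p\big)\,dp\,dt,\qquad\phi\in C_c^\infty(B_1).
\]
Splitting the integral at $t=\frac12$ and treating the upper part by the Fourier transform is an idea of Dur\'an~\cite{Duran}. The improvement over~\cite{Duran,GuS} lies in the lower part. We use the unitary Fourier transform and Bochner's formula~\cite[Chapter~IV, Theorem~4.1]{SW}: if $Y$ is a spherical harmonic of degree $l$, then the transform of $Y(x/|x|)|x|^{-n/2}$ is $i^{-l}Y(\xi/|\xi|)|\xi|^{-n/2}$.

\begin{lemma}\label{lem:average}
Let $\ell\in\{0,\dots,n\}$, $\kappa\ge1$, and $g\in C_c^\infty(\R^n)$. With constants depending only on $n$ and $\phi$,
\begin{align}
 \|T^\phi_\ell g\|_{L^2(B_\kappa)}&\lesssim\kappa^{\max(1,\,n/2-\ell-1)}\|g\|,\label{eq:T0}\\
 \big\|(1+|x|)\,T^\phi_\ell\partial_jg\big\|_{L^2(B_\kappa)}&\lesssim\kappa^{\max(1,\,n/2-\ell)}\|g\|.\label{eq:T1}
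\end{align}
\end{lemma}
\begin{proof}
Put $g_t(x)=\int\phi(p)g(x+(1-t)p)\,dp$, so that
\[
 T^\phi_\ell g(x)=\int_0^1t^\ell g_t(tx)\,dt,\qquad T^\phi_\ell\partial_jg(x)=\int_0^1t^\ell(\partial_jg_t)(tx)\,dt.
\]
We have $\widehat{g_t}(\xi)=\psi((1-t)\xi)\hat g(\xi)$ for a fixed Schwartz function $\psi$. Write $\xi=\sigma\omega$ with $\sigma>0$ and $\omega\in\Sph$.

\emph{The range $t\ge\frac12$.}
Its contribution to $T^\phi_\ell g$ has norm $\lesssim\|g\|$ by Minkowski's inequality. After the substitution $\tau=\sigma/t$, the Fourier transform of its contribution to $T^\phi_\ell\partial_jg$ is bounded by a multiple of
\[
 \int_\sigma^{2\sigma}\big|\psi((\tau-\sigma)\omega)\big|\,|\hat g(\tau\omega)|\,d\tau.
\]
Multiply by $\sigma^{(n-1)/2}\le\tau^{(n-1)/2}$ and apply Young's convolution inequality on each ray. This contribution then has norm $\lesssim\|g\|$ as well. The weight $1+|x|$ costs at most a factor $2\kappa$.

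\emph{The range $t\le\frac12$.}
Let $G_t$ stand for $g_t$ or $\partial_jg_t$. It is the convolution of $g$ with a kernel bounded in $L^1$ and in $L^2$, uniformly in $t$. Hence $\|G_t\|+\|G_t\|_{L^\infty}\lesssim\|g\|$, and
\[
 \int_0^{1/2}t^\ell\|G_t(t\,\cdot)\|_{L^2(B_\kappa)}dt\lesssim\|g\|\int_0^1t^\ell\min\big(t^{-n/2},\kappa^{n/2}\big)dt.
\]
The last integral is $\lesssim\kappa^{\max(0,\,n/2-\ell-1)}$ if $\ell+1\ne n/2$, and $\lesssim1+\log\kappa$ otherwise. This proves~\eqref{eq:T0} and~\eqref{eq:T1}, except for the term with the weight $|x|$ when $\ell+1=n/2$.

\emph{The remaining term.}
Let $\ell+1=n/2$ and $G_t=\partial_jg_t$. The kernels depend smoothly on $t\in[0,\frac12]$, so $\|G_t-G_0\|\lesssim t\|g\|$. Replacing $G_t$ by $G_0$ thus causes an error of norm $\lesssim\|g\|$. It remains to prove
\begin{equation}\label{eq:critical}
 \big\||x|\,I\big\|_{L^2(B_\kappa)}\lesssim\kappa\|g\|,\qquad\text{where}\quad I(x)=\int_0^{1/2}t^{n/2-1}G_0(tx)\,dt.
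\end{equation}
The function $I$ is bounded. Truncating the integral near $t=0$ and passing to the limit in tempered distributions gives
\[
 \hat I(\sigma\omega)=\sigma^{-n/2}M(2\sigma,\omega),\qquad M(\sigma,\omega)=\int_\sigma^\infty\tau^{n/2-1}\widehat{G_0}(\tau\omega)\,d\tau.
\]
Let $N(\omega)^2=\int_0^\infty|\hat g(\tau\omega)|^2\tau^{n-1}d\tau$, so that $\|N\|_\Sph=\|g\|$. Since $|\widehat{G_0}(\tau\omega)|\lesssim\tau(1+\tau)^{-3}|\hat g(\tau\omega)|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:M}
 |M(\sigma,\omega)|\lesssim\frac{N(\omega)}{1+\sigma},\qquad|M(\sigma,\omega)-M(0,\omega)|\lesssim\sigma N(\omega).
\end{equation}
Let $H$ be the inverse Fourier transform of $\sigma^{-n/2}M(0,\omega)$. Expanding $M(0,\cdot)$ in spherical harmonics, we see from Bochner's formula that
\[
 H(x)=|x|^{-n/2}K(x/|x|),\qquad\|K\|_\Sph=\|M(0,\cdot)\|_\Sph\lesssim\|g\|.
\]
Fix $\eta\in C_c^\infty(B_1)$ with integral one. Convolution with $\eta$ multiplies the Fourier transform by a Schwartz function that equals one at the origin. By~\eqref{eq:M}, the transform of $I-\eta\ast H$ is bounded by a multiple of $\sigma^{-n/2}\min(\sigma,\sigma^{-1})N(\omega)$. Therefore $\|I-\eta\ast H\|\lesssim\|g\|$. Finally, splitting $H$ at $|x|=1$ gives
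\[
 \big\||x|\,(\eta\ast H)\big\|_{L^2(B_\kappa)}\lesssim\|H\|_{L^1(B_1)}+\big\||x|\,H\big\|_{L^2(B_{\kappa+1})}\lesssim\kappa\|K\|_\Sph .
\]
This establishes~\eqref{eq:critical}.
\end{proof}

The second main result follows from this lemma and from the model domains.

\begin{theorem}\label{thm:regular}
Let $\kappa=R/\rho\ge1$. Then
\begin{align*}
 \sup_{\Omega\in\calS^\ast(\rho,R)}\BA{\Omega}{k}&\asymp\kappa^{\max(1,\,n/2-k)},&&0\le k\le n-2,\\
 \sup_{\Omega\in\calS^\ast(\rho,R)}\RP{\Omega}{k}&\asymp\kappa^{\max(1,\,n/2-k-1)},&&1\le k\le n-2.
\end{align*}
\end{theorem}
\begin{proof}
We scale to $\rho=1$ and $R=\kappa$.

\emph{Upper bounds.}
Let $\Omega\in\calS^\ast(1,\kappa)$, and fix $\eta\in C_c^\infty(B_1)$ with integral one. The regularized Poincar\'e operator on $(k+1)$-forms is
\[
 Pf(x)=\int_{B_1}\eta(p)\int_0^1t^k\,(x-p)\contract f\big(tx+(1-t)p\big)\,dt\,dp.
\]
Its values on $\Omega$ depend only on those of $f$ on $\Omega$. By Costabel and McIntosh~\cite{CM}, $P$ is bounded from $L^2\Lambda^{k+1}(\Omega)$ to $H^1\Lambda^k(\Omega)$, and $dPf=f$ whenever $f$ is closed.

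The coefficients of $Pf$ are signed sums of terms $x_iT_k^\eta g-T_k^{p_i\eta}g$, where $g$ is a coefficient of $f$. Since $\partial_jT^\phi_k=T^\phi_{k+1}\partial_j$, Lemma~\ref{lem:average} shows that every $f\in C_c^\infty\Lambda^{k+1}(\R^n)$ satisfies
\begin{equation}\label{eq:P}
 \|\nabla Pf\|_{L^2(\Omega)}\lesssim\kappa^{\max(1,\,n/2-k-1)}\|f\|,\qquad
 \|P\partial_jf\|_{L^2(\Omega)}\lesssim\kappa^{\max(1,\,n/2-k)}\|f\|.
\end{equation}
By density, the first inequality gives the bound for $\RP{\Omega}{k}$.

Now let $q\in L^2\Lambda^k(\Omega)$ be orthogonal to the closed forms. Let $v$ be the extension by zero of $P^\ast q$, where $P^\ast$ is the $L^2$ adjoint, that is, the Bogovski\u{\i} operator. The second inequality in~\eqref{eq:P} says that $v\in H^1\Lambda^{k+1}(\R^n)$ with $\|\nabla v\|\lesssim\kappa^{\max(1,\,n/2-k)}\|q\|$. As $\Omega$ is Lipschitz, $v\in H_0^1\Lambda^{k+1}(\Omega)$. For every smooth test form $u$, the form $u-Pdu$ is closed, so $\langle v,du\rangle=\langle q,Pdu\rangle=\langle q,u\rangle$. Hence $\delta v=q$.

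\emph{Lower bounds.}
The ball settles the case $\kappa<100$, so let $\kappa\ge100$. By Lemma~\ref{lem:angular}(i), the forms $q$ below are orthogonal to the closed forms. If $q=\delta v$ with $v\in H_0^1\Lambda^{k+1}$, then
\begin{equation}\label{eq:pairing}
 \|q\|^2=\langle dq,v\rangle.
\end{equation}

On the neck domain $\Omega'$, let $q=a(t)\vartheta$, where $a=0$ for $t\le4$ and $a=\min(t-4,1)$ for $t\ge4$. By~\eqref{eq:neck}, $\|q\|\gtrsim\kappa^{n/2-k}$ and $\|dq\|\lesssim1$. Moreover, $dq$ vanishes outside of $B_5$. The extension of $v$ by zero vanishes on the fixed nonempty open set $B_5\cap\{|z|>|y|+2\}$, so $\|v\|_{L^2(B_5)}\lesssim\|\nabla v\|$. Thus~\eqref{eq:pairing} gives $\|q\|^2\lesssim\|\nabla v\|$, and hence $\BA{\Omega'}{k}\gtrsim\kappa^{n/2-k}$. For $k\ge1$, Lemma~\ref{lem:angular}(ii) and $|y|<\kappa$ give $\RP{\Omega'}{k}\gtrsim\kappa^{n/2-k-1}$.

On the coaxial domain $\Omega''$, let $q=\chi(|z|/\kappa)\vartheta$, where $\chi$ vanishes on $[0,\frac12]$, equals one on $[\frac34,1]$, and interpolates linearly. Wherever $q\ne0$, we have $2<|y|<8$. Hence $\|dq\|^2\lesssim\kappa^{n-k-3}$. Since $\Omega''$ contains the set $\{6<|y|<8,\ \frac34\kappa<|z|<\frac78\kappa\}$, we also have $\|q\|^2\gtrsim\kappa^{n-k-1}$. Therefore $\|q\|\gtrsim\kappa\|dq\|$. The bound $|y|<8$ implies $\|v\|\lesssim\|\nabla v\|$, and so~\eqref{eq:pairing} yields $\BA{\Omega''}{k}\gtrsim\kappa$. For $k\ge1$, Lemma~\ref{lem:angular}(ii) yields $\RP{\Omega''}{k}\gtrsim\kappa$.
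\end{proof}

\begin{remark}
The proof shows that, in the worst case, no choice of potential improves on the Bogovski\u{\i} and regularized Poincar\'e operators by more than a dimensional factor. Upper bounds linear in $\kappa$ were known in high degrees~\cite{GuS} and in the plane~\cite{CD}. The model domains have precedents as well. Thin rectangles and narrow necks are standard obstructions for the divergence~\cite{Duran,CD}, and Guerini~\cite{Guerini} produced small Hodge eigenvalues with domains that nearly have nontrivial cohomology.
\end{remark}

\section{Vector calculus}\label{sec:vector}

For $n=3$, the exterior derivatives in degrees $0$, $1$, and $2$ are the gradient, curl, and divergence. We denote their Poincar\'e--Friedrichs constants by $C_{\grad,\Omega}$, $C_{\curl,\Omega}$, and $C_{\divergence,\Omega}$. Since $j_{-1/2}=\pi/2$ and $j_{1/2}=\pi$, Section~\ref{sec:pf} and the classical bound in degree two give the following.

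\begin{theorem}\label{thm:vector}
Let $\Omega\subseteq\R^3$ be open and star-shaped with respect to the origin, with $B_r\subseteq\Omega\subseteq B_R$. Then
\[
 C_{\grad,\Omega}\le R\sqrt{\frac Rr},\qquad C_{\curl,\Omega}\le\frac{2R}{\pi},\qquad C_{\divergence,\Omega}\le\frac R\pi .
\]
The first bound has the optimal order, and the other two have the optimal constants among bounds depending only on $R$. The estimate $C_{\curl,\Omega}\le2\diam(\Omega)/\pi$ holds and is optimal as well.
\end{theorem}

In terms of electromagnetism, the first Maxwell eigenvalue of such a cavity with perfectly conducting Lipschitz boundary is at least $\pi^2/(4R^2)$. In terms of finite elements, the patch around an interior vertex of any tetrahedral mesh satisfies $C_{\curl}\le2L/\pi$, where $L$ is the length of the longest edge at that vertex. No shape regularity is needed.

Theorem~\ref{thm:regular} specializes as follows.

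\begin{theorem}
There is an absolute constant $C$ with the following properties. Let $\Omega\subseteq B_R\subseteq\R^3$ be open and star-shaped with respect to $B_\rho$.
\begin{enumerate}
 \item[(i)] Each $q\in L^2(\Omega)$ with mean zero equals $\divergence\mathbf v$ for some $\mathbf v\in H_0^1(\Omega)^3$ with $\|\nabla\mathbf v\|\le C(R/\rho)^{3/2}\|q\|$.
 \item[(ii)] Each divergence-free $\mathbf f\in L^2(\Omega)^3$ equals $\curl\mathbf w$ for some $\mathbf w\in H^1(\Omega)^3$ with $\|\nabla\mathbf w\|\le C(R/\rho)\|\mathbf f\|$. If the normal trace of $\mathbf f$ vanishes, one can take $\mathbf w\in H_0^1(\Omega)^3$.
\end{enumerate}
None of these powers of $R/\rho$ can be lowered.
\end{theorem}

\end{document}
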